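# Olver's freeness conjecture fails on every real analytic manifold of dimension at least three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Manifolds are connected, second countable and without boundary. "Analytic" means real analytic.

Olver conjectured that an effective Lie group action becomes free on a nonempty open subset of some jet bundle. The best previous results that I know are the following.

- Adams and Olver [AO] proved, for analytic actions of connected groups, freeness on a *comeagre* subset of an open set.
- Adams [A3] proved the frame bundle version for connected groups with compact centre.
- Adams gave a $C^\infty$ counterexample on $\mathbb R^4$ [A2], and an analytic counterexample [A1]. The latter is a flow on one specially built noncompact 3-manifold with infinitely generated fundamental group. Both papers leave open whether an analytic example exists on a Euclidean space.

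We determine exactly which manifolds carry such a flow.

**Theorem A.** Every analytic manifold $M$ of dimension $n\ge3$, compact or not, carries a complete analytic vector field whose flow $\Phi$ is effective and has the following property. For every $k$, there is a dense set of points $x$ at which $\Phi_T$ agrees with the identity to order $k$, for some integer $T=T(x)>0$. If $M$ is noncompact, the field can be taken nowhere zero.

Such a $\Phi_T$ fixes every $k$-frame and every $k$-jet of a submanifold at $x$. So neither the $\mathbb R$-action nor its restriction to $\mathbb Z$ is free on a nonempty open subset of any frame bundle or submanifold jet bundle. The case $M=\mathbb R^n$ answers Adams's question. To my knowledge, no compact analytic example was known.

**Theorem B.** An effective analytic action of a connected Lie group on a manifold of dimension at most $2$ is free on a nonempty open subset of some frame bundle.

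Thus the frame bundle conjecture holds for all analytic actions of connected groups on $M$ **if and only if $\dim M\le2$**. We do not treat $\mathbb Z$-actions on surfaces.

Adams closes orbits into weak saddles further and further out at infinity, while keeping a dense set of escaping orbits. For noncompact $M$ we combine this idea with Whitney approximation (§7). For compact $M$ we encode the whole infinite construction in a single map with finitely many analytic pieces (§3). We insert that map into a flow by finitely many surgeries (§§4–5), and one further operation corrects all the periods (§6). The digit encoding is in the style of Moore [M], the surgeries are in the spirit of Wilson's plugs [W], and Lemma 4 uses a reduction of Belyi [B].

## 2. Conventions

Put $d=n-1$ and $I=[0,1]$. A closed orbit is **$k$-flat** if its return map is $\xi+O(|\xi|^{k+1})$. It is **$k$-periodic** if, in addition, its return time is $T+O(|\xi|^{k+1})$ with $T$ an integer. Then $\Phi_T$ agrees with the identity to order $k$ along the orbit.

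For Theorem A it suffices to make the $k$-periodic orbits dense for every $k$. Our return maps will have infinite order, which makes the flow effective.

We use the following classical results.

1. An analytic manifold has a closed analytic embedding in some $\mathbb R^N$. Smooth functions can be approximated by analytic ones, and diffeomorphic analytic manifolds are analytically diffeomorphic [G, Wh].
2. $H^1(M,\mathcal O)=0$ for the sheaf of analytic functions [C, G]. In particular, local analytic vector fields that differ by a cocycle of positive analytic factors are positive multiples of a global analytic field.
3. A closed manifold is diffeomorphic to a compact semialgebraic analytic submanifold of some $\mathbb R^N$ [N].
4. An analytic germ fixing $0$ with linear part $\frac12\mathrm{Id}$ is analytically linearizable (Poincaré).
5. The centre of a connected Lie group lies in a connected abelian Lie subgroup [H, Ch. XVI].

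## 3. A box exchange with dense flat periodic orbits

A *box* is a product of $d$ nondegenerate compact intervals. An *exchange* between finite disjoint unions of boxes cuts both sides into finitely many boxes. It matches their interiors by products of increasing analytic diffeomorphisms of closed intervals. The coordinates of the vertices of all these boxes are its *cut values*.

**Proposition 1.** There exist

- a countable set $\Lambda\subset\mathbb R$, invariant under invertible rational affine maps;
- an exchange $F$ of $I^d$ with no cut value in $\Lambda$;
- an open box $Q\subset I^d$ with analytic coordinates $Q\cong\mathbb R^d$,

with the following property. Given $k$ and nonempty open sets $U\subset I^d$ and $U_1,\dots,U_m\subset Q$, there is a periodic orbit in $\Lambda^d$ such that:

(a) it meets $U$, and its return germ has infinite order and is the identity to order $k$;

(b) it contains points $q_i\in U_i$, and the iterate taking $q_1$ to $q_i$ has derivative $\mathrm{Id}$ at $q_1$ in the coordinates of $Q$.

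The inverse $F^{-1}$ then has the same property.

### 3.1. A group

By a *translation* of $I$ we mean a translation in the coordinate $\log\frac{x}{1-x}$. It is a Möbius map, hence analytic on $I$. Let $\Gamma_1$ be generated by the translations by $1$ and $\sqrt2$ and by
$$a(x)=x+x(1-x)(x-\tfrac12)^2,\qquad b(x)=x+x(1-x)(x-\tfrac12)^3 .$$
Conjugate by a generic translation, so that the common interior fixed point $o$ of $a,b$ has no rational number in its orbit. Put
$$\Lambda=\{rx+r':x\in\Gamma_1o,\ r,r'\in\mathbb Q,\ r\ne0\}.$$

We have $b^{-N}\to o$ locally uniformly on $(0,1)$. Iterated commutators of $b$ with $a$, inverted if necessary, give elements $x+c(x-o)^j+\cdots$ with $c>0$ for every $j\ge3$.

Let $\Gamma=\Gamma_1^d$, and write also $o$ and $b$ for $(o,\dots,o)$ and $(b,\dots,b)$. Fix a finite symmetric generating set of $\Gamma$ that contains $1$ and whose members each act in one coordinate. Fix a rational box $B\subset(0,1)^d$ with $o$ in its interior.

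### 3.2. An infinite system

Let $D=\{+,-\}\times\{1,3\}\times(0,1)^d$. Call its three entries the *sign*, *sheet* and *datum*. The *letters* are the following finitely many involutions of $D$, each the identity elsewhere:

- $\sigma_{\pm,g}$ exchanges $(\pm,1,p)$ with $(\pm,3,gp)$, for a generator $g$;
- $\mu$ exchanges $(+,1,p)$ with $(-,1,p)$, for $p\in B$.

A finite or infinite sequence of letters $\sigma_1,\sigma_2,\dots$ defines a map of $\{0,1,2,\dots\}\times D$ in two steps. First, a $+$ state moves up one level and a $-$ state moves down one level, except that a $-$ state at level $0$ just changes sign. Second, at the level $l$ reached, we apply $\sigma_l$ if there is one. Let $Q$ be the set of states $(0,+,1,p)$, with the logarithmic coordinates above.

**Lemma 2.** For some infinite sequence, this map has periodic orbits satisfying (a) and (b), with all data in $\Gamma o$, for every $k$, every nonempty open set $U$ of states, and all $U_1,\dots,U_m$.

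*Proof.* For a finite sequence, call an orbit *passing* if it comes from level $\infty$ and returns there, without meeting a discontinuity. The states on passing orbits form an open set. Following Adams, call the sequence *porous* if this set is dense. The empty sequence is porous. A passing orbit that visits the lettered levels has one entrance state and one exit state, and it transforms nearby data by an element of $\Gamma$.

*Reflection.* Take an exit state with datum $p\in\Gamma o$, an entrance state with datum $p'$, and $g\in\Gamma$ with $gp=p'$. Choose $h\in\Gamma$ with $hp=o$. Append letters $\sigma_{+,\cdot}$ carrying the exit sheet to sheet $1$ by $b^Nh$. Append letters $\sigma_{-,\cdot}$ carrying sheet $1$ to the entrance sheet by $gh^{-1}b^{-N}$. Finally append $\mu$.

Now the exit states in the box $B'=h^{-1}b^{-N}B$ are reflected to entrance states by $g$. This box is an arbitrarily small neighbourhood of $p$. Other exit states escape, and entrance states outside $gB'$ come from infinity.

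If the old sequence was porous, then off a meagre set each new orbit either never visits the old levels, or consists of old passing orbits joined by reflections. So porosity persists if, off a meagre set, there are only finitely many reflections.

*Joining.* Reflect the exit of a passing orbit $\alpha$ into the entrance of a different passing orbit $\beta$. Their exit states differ, so for small $B'$ no orbit is reflected twice. Porosity persists, and $\alpha,\beta$ become one passing orbit.

*Closing.* Reflect the exit of a passing orbit into its own entrance. Choose $g$ so that the return germ at $p$ is
$$h^{-1}\circ(\psi,\psi^{-1},\mathrm{id},\dots,\mathrm{id})\circ h,\qquad \psi(x)=x+c(x-o)^{2k+1}+\cdots,\quad c>0 .$$
For small $B'$, the points reflected infinitely often in forward time lie in one hyperplane. Those reflected infinitely often in backward time lie in another. Porosity persists.

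Given $k,U,U_1,\dots,U_m$, first pad the sequence with letters $\sigma_{+,1}$ until it extends beyond a level meeting $U$. Choose a passing orbit through $U$ with data in $\Gamma o$. Successively join it to new passing orbits through points $q_i\in U_i$ in the dense orbit of $o$ under the translations in $\Gamma$. New orbits are available because each passing orbit meets $Q$ finitely often. Choose the elements $g$ so that $q_i$ is carried to $q_{i+1}$ by a translation. Then close the orbit.

Later letters do not affect this periodic orbit. Run through the countably many requirements given by basic open sets. ∎

### 3.3. Reduction to finitely many pieces

Let $X,X'$ be finite unions of boxes. A diffeomorphism between dense open subsets of $X$ and $X'$ is *executable* if it is induced by an exchange $X\sqcup Y\to X'\sqcup Y$ in the following way. One iterates from $X$ until reaching $X'$, and a dense open subset of $Y$ is required to lie on these finite runs. Executable maps are closed under inverses, compositions and disjoint unions.

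Write points of $I^d$ as $(x,y,z)\in I\times I\times I^{d-2}$, and use base $5$. For a digit string $w$, let $w\eta$ be the number obtained by prefixing $w$ to the digits of $\eta$. For a nonempty proper set $A$ of digits, let $I_A$ consist of the numbers whose first digit is not in $A$. The *scan*
$$(x,w\eta,z)\longmapsto(w^{\rm rev}x,\eta,z),\qquad x,\eta\in I_A,\ w\in A^*,$$
is executable: repeatedly move the first digit of $y$ to the front of $x$ while it lies in $A$. Every point whose first two coordinates are irrational and each contain a digit outside $A$ lies on a finite run. Digits may also be renamed by a bijection $A\to A'$ as they move, in which case $x\in I_{A'}$.

Any two nonempty finite unions of rational boxes are related by a rational affine exchange: slice until the numbers of boxes agree. In particular there is such an exchange $\iota_A:I\to I_A$.

Let $X=\{\pm\}\times I^d$. Off a nowhere dense set, we can write uniquely
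$$y=w\,e\,\eta,\qquad w\in\{0,2,4\}^*,\quad e\in\{1,3\}.$$
Regard $w$ as the level and $(\pm,e,(x,\eta,z))$ as a point of $D$. The levels are enumerated, starting from the empty word and in order of increasing length, by the successor rule
$$4^j0v\mapsto0^j2v,\qquad4^j2v\mapsto0^j4v,\qquad4^j\mapsto0^{j+1}.$$
We show that three operations on $X$ are executable.

**(i) Applying a given rational affine exchange of $D$ at every level.** Allow arbitrary finite sets of labels in place of the sign.

An exchange involving only the label and $x$, or the label and a coordinate of $z$, is applied directly. For one involving only the label and $e\eta$, take $A=\{0,2,4\}$. Apply $\iota_A$ to $x$, scan, apply the exchange, and undo the scan and $\iota_A$.

Every rational affine exchange is a composition of such one-coordinate exchanges. Indeed, cut along a grid, one coordinate at a time, recording the cells in the label and rescaling. Reassemble the cells into the pieces in the same way, and do likewise in the target.

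We can also apply a generator of $\Gamma$ on one of the four cubes of $D$. If it acts on $\eta$, use a scan. Otherwise first record $e$ in the label.

**(ii) Changing levels.** On one cube, apply $\iota_{\{0\}}$ to $x$ and scan the initial $4$'s of $y$, renaming them $0$. If $y$ now begins with $0$ or $2$, increase that digit by $2$. If it begins with $1$ or $3$, prefix $0$ to $x$. Then undo a scan of $0$'s, and undo $\iota_{\{0\}}$.

The only unused inputs of the inverse scan have $x\in I_{\{0\}}$ and $y$ beginning with $1$ or $3$. Feed them, through $\iota_{\{0\}}$, from an extra copy $D_0$ of the empty level. This executes a bijection $I^d\sqcup D_0\to I^d$ that is the successor on $I^d$ and the inclusion on $D_0$. Apply its inverse on the $-$ cube, then apply it on the $+$ cube and $D_0$. The result is the first step of the map in §3.2.

**(iii) Applying a letter at selected levels.** Let $c\in I$ be irrational, with all digits in $\{0,2,4\}$. Let $O_c$ change the sign when $x<\frac12$ and $y<c$. Let $E$ interchange the sheets, using (i).

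The numbers $w1\eta$ and $w3\eta$ lie on opposite sides of $c$ exactly when $w2$ is a prefix of $c$. Hence $(O_cE)^2$ changes the sign exactly when $x<\frac12$ and $w2$ is a prefix of $c$.

The involution of $D$ that changes the sign on $\{x<\frac12\}$ is conjugate to $\mu$, and to each $\sigma_{\pm,1}$, by a rational affine exchange. This is because each swaps two unions of rational boxes affinely and fixes a nonempty third union. Also $\sigma_{\pm,g}$ is the conjugate of $\sigma_{\pm,1}$ by $g$ on the cube $(\pm,3)$. By (i), we can therefore apply any given letter at precisely the levels $w$ for which $w2$ is a prefix of $c$.

*Proof of Proposition 1.* Take the sequence from Lemma 2. For each letter $\sigma$, let the $(l+1)$-st digit of $c_\sigma$ be $2$ exactly when $\sigma_l=\sigma$. Choose its infinitely many other digits in $\{0,4\}$ so that $c_\sigma\notin\Lambda\cup\mathbb Q$.

Follow (ii) by (iii) for each letter. The result is the map of Lemma 2 with finitely many unlettered levels inserted between consecutive letters. This insertion preserves the conclusion of the lemma.

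The map is executable, so it is the first return map to $X$ of an exchange $F$ of $X\sqcup Y$. Every nonempty open subset of $Y$ is reached from an open subset of $X$. Thus $F$ satisfies (a) and (b).

The cut values are rational or equal to some $c_\sigma$. Runs with data in $\Gamma o$ have all coordinates in $\Lambda$, since generators are applied only to data and all other branches are rational affine. Finally, identify the boxes of $X\sqcup Y$ with rational slabs of $I^d$. ∎

## 4. Twists

Let $\Sigma\subset\mathbb R^d$ be connected and open, with $d\ge2$. Take a closed round ball $B$, a rotation $\rho$ of $B$, and an analytic embedding $h$ of a neighbourhood of $B$ in $\Sigma$. The associated *twist* is $h\rho h^{-1}$ inside $h(B)$ and the identity outside. It is undefined on $h(\partial B)$.

**Lemma 3.** Let $A$ be a box, and let $g_1,g_2,g_3$ be orientation-preserving analytic embeddings of a neighbourhood of $A$ in $\Sigma$, with disjoint images. Let $C\subset\Sigma$ be countable and miss the $g_i$-images of the hyperplanes spanned by the faces of $A$. Then some product of twists is defined at every point of $C$ and agrees almost everywhere with the 3-cycle
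$$g_1(x)\mapsto g_2(x)\mapsto g_3(x)\mapsto g_1(x)\qquad(x\in A),$$
extended by the identity.

*Proof. Step 1: realizing germs.* A half-turn about the midpoint of nearby points $p,q$, followed by a half-turn about $q$, realizes the germ of the Euclidean translation from $p$ to $q$. The balls used can be taken small.

Let $G$ consist of the germs fixing $p$ that are realized by products of twists within every neighbourhood of $p$. This is a normal subgroup of the group of analytic germs. Take $p=0$, and straighten the vector field $v+Lx$, where $v\neq0$. Its time-$t$ germ becomes a translation, so it is realized in any given neighbourhood when $t$ is small. Translating back and taking powers gives $e^L\in G$. Hence $G\supset GL_d^+(\mathbb R)$.

By Poincaré's theorem, $G$ contains every germ with linear part $\frac12\mathrm{Id}$. Therefore it contains every orientation-preserving germ.

Moving points along paths, we can now realize any finite family of orientation-preserving germs with distinct sources and distinct targets. By changing the radii slightly, one after another, we can make the product defined on any given countable set.

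*Step 2: a ring of sets.* Shrink the neighbourhood of $A$ and add two more disjoint embeddings $g_4,g_5$, placed generically. Enlarge $C$ to be invariant under the maps $g_ig_j^{-1}$. The hyperplane hypothesis still holds.

For $\sigma\in\mathrm{Alt}_5$, let $\sigma_{A'}$ permute the five copies of a set $A'$ by $\sigma$. Let $\mathcal F$ consist of the relatively compact sets $A'$ in this neighbourhood such that

- $\partial A'$ is null and misses $g_1^{-1}C$;
- every $\sigma_{A'}$ agrees almost everywhere with a product of twists defined on $C$.

These products preserve $C$. We have the standard identity $[\sigma_{A'},\tau_{A''}]=[\sigma,\tau]_{A'\cap A''}$, and $\mathrm{Alt}_5$ is perfect. So $\mathcal F$ is closed under intersections, and then under differences and unions.

By compactness, $A\in\mathcal F$ will follow from two statements about each $p\in A$:

1. $\mathcal F$ contains arbitrarily small neighbourhoods of $p$.
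2. For each face through $p$, some member of $\mathcal F$ agrees near $p$ with the corresponding half-space.

*Step 3: lenses.* Take round balls $D_1,D_2\subset\Sigma$, externally tangent at $p_0$. Let $\rho_i$ be a half-turn of $D_i$ taking $p_0$ to its antipode, and $\tau_i$ the corresponding twist. Enlarge both balls slightly for statement 1, and only $D_2$ for statement 2. The lens $L=D_1\cap D_2$ is arbitrarily small. The product $(\tau_1\tau_2)^2$ is a 3-cycle on $L,\rho_1L,\rho_2L$, and it is defined off
$$Z=\partial D_1\cup\partial D_2\cup\rho_1\partial L\cup\rho_2\partial L .$$

Choose an orientation-preserving germ $h$ from $p$ to $p_0$. For statement 2, require that it take the half-space onto $D_1$. For distinct $i,j,l$, Step 1 gives a product $w$, defined on $C$, with the three germs
$$hg_i^{-1},\qquad\rho_1hg_j^{-1},\qquad\rho_2hg_l^{-1}.$$
For small $L$, the product $w^{-1}(\tau_1\tau_2)^2w$ is a 3-cycle on these three copies of $h^{-1}L$. It remains to arrange $w(C)\cap Z=\emptyset$ for the finitely many triples $i,j,l$.

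For statement 1, choose both radii generically.

For statement 2, a generic radius for $D_2$ deals with all of $Z$ except $\partial D_1\cup\rho_2(\partial D_1\cap D_2)$. Near $p_0,\rho_1p_0,\rho_2p_0$, this set misses $w(C)$ by the hyperplane hypothesis. Cover the compact remainder of $\partial D_1$ by small balls whose closures avoid these three points. Before choosing $L$, follow $w$ by twists in those balls, with centres, radii and rotations perturbed independently at random. Almost surely the product is defined on $C$. A point of $w(C)$ that enters a ball acquires an absolutely continuous distribution. A point that enters none is not in the covered remainder. So almost every choice works. ∎

## 5. Closed manifolds: the orbits

In §§5–6, $M$ is closed and $n\geq3$.

### 5.1. A flow with almost all orbits closed

**Lemma 4.** Every nonzero $P\in\mathbb R[x_1,\dots,x_n]$ has a nonzero multiple $\tilde P$ admitting a proper local diffeomorphism $\Psi:\{\tilde P\ne0\}\to\mathbb R^n$ with components in $\mathbb R[x,1/\tilde P]$.

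*Proof.* Induct on $n\ge 0$, the case $n=0$ being trivial. Write $x=(x',t)$ and $K=\mathbb R(x')$.

There is a nonconstant $f\in K[t]$ sending all roots of $Pf'$ into $K$. This is Belyi's reduction, by induction on $\deg_tP$. For degree at most $1$, take $f=t$. Otherwise take $f=f_1\circ P$, where $f_1$ works for the polynomial $\prod_{P'(c)=0}(t-P(c))$, which has smaller degree.

Thus $Pf'$ divides a power of $\prod_i(f-a_i)$, for some distinct $a_i\in K$. Choose a nonzero polynomial $\Delta(x')$ divisible by all denominators in $f$, in the $a_i$ and in this divisibility relation. Require it also to be divisible by the numerators of the differences $a_i-a_j$, $i\ne j$, and of the leading coefficient of $f$. Let $\tilde\Delta,\Psi'$ be given by induction.

Over $\{\tilde\Delta\neq0\}$, the map $(x',t)\mapsto(x',f)$ is proper. Where $f\ne a_i$ for all $i$, it is a local diffeomorphism and $P\ne0$. Moreover, $t-\sum_i(t-a_i)^{-1}$ maps each complementary interval of the $a_i$ diffeomorphically onto $\mathbb R$. So we take
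$$\Psi=\Big(\Psi'(x'),\ f-\sum_i\frac1{f-a_i}\Big),$$
and let $\tilde P$ be $P\tilde\Delta\prod_i(f-a_i)$, multiplied by a power of $\tilde\Delta$ to clear denominators. ∎

We next define a model flow. For $(z,y)\in\mathbb C\times\mathbb R^{n-2}$, put
$$a=|z|^2,\quad b=|y|^2,\quad\theta=\arg z,\quad w=u+iv=(b^{-1}-b)+i(a-a^{-1}).$$
Then $(\theta,w,y/|y|)$ identifies $\{ab\ne0\}$ with $S^1\times\mathbb C\times S^{n-3}$. Consider the flow $\dot\theta=1$, $\dot w=iw$, with $y/|y|$ constant. Its orbits are closed and are labelled by $(we^{-i\theta},y/|y|)$. Explicitly,
$$\dot z=iz+\frac{ua}{2(1+a^2)}z,\qquad\dot y=\frac{vb}{2(1+b^2)}y .$$
Multiplication by $ab(1+a^2)(1+b^2)$ gives a polynomial field $W$ on $\mathbb R^n$.

Let $S_1,S_2,S_3$ be the closures in $\mathbb R^n$ of
$$\{\theta=0,\ |w|\le2\},\qquad\{v=0,\ u\ge2,\ \tfrac1{10}\le\theta\le2\pi-\tfrac1{10}\},$$
$$\{v=1,\ u\ge\sqrt3,\ |\arg w-\theta|\le\tfrac1{10}\}.$$
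They are compact and disjoint. They are transverse to $W$, also at $y=0$, since $Wa=a^3(1-b^4)>0$ on $S_2\cup S_3$. Every orbit in $\{ab\ne0\}$ meets their union, exactly once apart from boundary points.

Analytically, $S_1$ is a disc times a sphere, and $S_2,S_3$ are each an interval times a ball. Radial projection from a cube cuts spheres and balls into analytic cubes. So the $S_i$ are unions of finitely many cubes with disjoint interiors, each parametrized by an analytic embedding of a neighbourhood of $I^d$.

Now take a Nash model $M\subset\mathbb R^N$ and a linear projection $\pi:M\to\mathbb R^n$ of generic rank $n$. Its critical values form a null semialgebraic set, so they lie in some hypersurface $\{P=0\}$. Off the nowhere dense set $\{\tilde P\circ\pi=0\}$, the map $\Psi\pi$ is a proper local diffeomorphism to $\mathbb R^n$. Hence its domain has finitely many components, each mapped diffeomorphically onto $\mathbb R^n$.

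Pull back $W$ by $\Psi$ and then by $\pi$. Clear denominators using the squared Jacobians and an even power of $\tilde P$. This gives an analytic field $V_0$ on $M$ that is a positive multiple of $W$ on each component.

We obtain finitely many transversal cubes $K$, whose union almost every orbit meets exactly once per period. Each cube has a chart neighbourhood $\Sigma_K$ in a slight enlargement of its transversal. The enlarged transversals have disjoint flow boxes.

### 5.2. Analytic surgery

Work in a flow box with coordinates $(x,t)$ and vertical orbits. Let $\varphi$ be an analytic flow in $x$ with an analytic first integral $s$. Let $A$ be a compact set of the form $\{t=0,\ s\le0\}$ or $\{t=s=0\}$. Let $N$ be a small $\varphi$-invariant neighbourhood of $A$, and let $\vartheta(s,t)$ be analytic on $N\setminus A$. Glue a copy $N'$ of $N$ to $M\setminus A$ by
$$(x',t)=(\varphi_{\vartheta(s,t)}(x),t).\tag{1}$$

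The result is an analytic manifold diffeomorphic to $M$. Indeed, let $\chi(s,t)$ be a cutoff equal to $1$ near $A$. The diffeomorphism $(x,t)\mapsto(\varphi_{-\chi\vartheta}(x),t)$ of $M\setminus A$ reads as the identity $N\to N'$ near $A$, so it extends.

Given a twist, work in its chart and take $s=|x|^2-R^2$, where $R$ is the radius. Let $\varphi$ be a rotation flow with generator $Z$ and $\varphi_1=\rho$. Take $A=\{t=0,\ s\le0\}$ and $\vartheta=-\arg(s+it)/2\pi$, with $|\arg|<\pi$. In $N'$, the field $(s^2+t^2)\partial_t$ becomes
$$(s^2+t^2)\partial_t-\frac{s}{2\pi}Z .$$
This is analytic and vanishes only on $\{s=t=0\}$. Where $s<0$, the function $\vartheta$ drops by $1$ across $t=0$ while $x'$ is continuous. So an orbit entering at $x$ leaves at $\rho x$. Where $s>0$, orbits are unchanged.

Using successive heights, we can thus insert any finite product of twists into the holonomy. Fact 2 of §2 supplies a global analytic field with the resulting orbits.

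### 5.3. Inserting the exchange

Let $\mathcal P$ be the union of the periodic orbits of $F$ contained in $\Lambda^d$. Cut each cube $K$ into four equal *slabs*, identify each affinely with $I^d$, and mark a copy of $\mathcal P$ in each. Let $\mathcal H$ be the countable family of hyperplanes $\{x_j=rc+r'\}$, where $c$ is a cut value of $F$ and $r,r'\in\mathbb Q$. It misses $\Lambda^d$.

Reparametrize the cubes by $x_j\mapsto x_j+v_jx_j(1-x_j)$, with independent small random $v_j$ for each cube. Almost surely, every marked point of $K$ lies on a closed orbit of $V_0$ that misses $\mathcal H$ in every other $\Sigma_{K'}$. Fix such a choice. The orbits of all marked points then meet each $\Sigma_K$ in a countable set $C$ missing $\mathcal H$.

Pair the first slab with the third, and the second with the fourth. For a pair $X,X''$, choose a rational box $X'$ in the interior of the slab between them, and identify it too with $I^d$. Consider the maps
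$$\alpha:X\xrightarrow{\rm id}X'\xrightarrow{\rm id}X''\xrightarrow{\rm id}X,\qquad
\beta:X\xrightarrow{F^{-1}}X'\xrightarrow{\rm id}X''\xrightarrow{F}X .$$
The map $\alpha$ is a 3-cycle as in Lemma 3, and $\beta$ is a product of such cycles, one for each piece of $F$. The successive images of $C$ continue to miss $\mathcal H$. So $\alpha^{-1}\beta$ is a product of twists defined on $C$. It equals $F^{-1}$ on $X$, $F$ on $X''$, and the identity elsewhere.

Insert all these products by §5.2. We get an analytic field $V$, on a manifold diffeomorphic to $M$, with these properties:

- a dense open set of points flows into the slabs;
- the return map of each slab is $F^{\pm1}$ off a nowhere dense set;
- all marked points lie on closed orbits, with the return germs of $F^{\pm1}$.

In particular, the $k$-flat orbits are dense for every $k$.

We make one further choice for later use. Over each slab, before the twists, take a flow box $\{|x|<1.7,\ |t|<\varepsilon\}$ in the coordinates of $Q$. Choose $R\in(1.4,1.6)$ so that the boundary of $B=\{|x|\le R\}$ contains no marked point, and put $r=|x|^2-R^2$. When applying Fact 2, prescribe $(r^2+t^2)\partial_t$ as the local field in this box. The three properties persist, and in the box
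$$V=u\,(r^2+t^2)\,\partial_t,\qquad u>0\text{ analytic}.$$

## 6. Closed manifolds: the periods

We add a delay that blows up and oscillates along a hypersurface. We then position the hypersurface so that the delay cancels the jets of the return times.

### 6.1. The delay

Write $x=(\zeta,x'')\in\mathbb C\times\mathbb R^{d-2}$, and put
$$s=(|\zeta|^2-1)^2+|x''|^2-\tfrac14,\qquad\omega=100 .$$
The set $\{s=0\}$ is a compact regular hypersurface in the interior of $B$, on which $|\zeta|^2\ge\frac12$.

For each slab, let $e$ be an analytic map that is $C^1$-close to the identity on $\{|x|\le1.7\}$. On that ball put $s_e=s\circ e$, $\zeta_e=\zeta\circ e$ and $H_e=\{s_e=0\}$. Define the positive functions
$$\lambda=\frac{2+\operatorname{Re}(\zeta_e|s_e+it|^{i\omega})}{s_e^2+t^2},\qquad
f_e=\int_{-\infty}^\infty\lambda\,dt=\frac{2\pi+\operatorname{Re}(\kappa\zeta_e|s_e|^{i\omega})}{|s_e|}.$$
Here
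$$\kappa=\int_{-\infty}^\infty(1+v^2)^{-1+i\omega/2}dv=\sqrt\pi\,\frac{\Gamma(\frac12-\frac{i\omega}2)}{\Gamma(1-\frac{i\omega}2)},\qquad|\kappa|^2=\frac{2\pi}\omega\tanh\frac{\pi\omega}2 ,$$
where $\Gamma$ denotes the Gamma function. Consequently
$$\omega|\kappa\zeta_e|>2\pi\quad\text{on }H_e.\tag{2}$$

**Lemma 5.** There is an analytic field $V'$, on a manifold $M'$ diffeomorphic to $M$, that has the same orbits as $V$ off the sets $H_e\times\{0\}$. Along a $k$-flat orbit avoiding these sets, the $k$-jet of the return time is increased by the sum of $f_e$ over the crossings of the balls $B\times\{0\}$.

*Proof.* Reglue along $H_e\times\{0\}$ by (1), with $\varphi$ rotating $\zeta_e$ and $\vartheta=\omega\log|s_e+it|$. In the new chart, $\lambda^{-1}\partial_t$ becomes the analytic field
$$\frac{(s_e^2+t^2)\partial_t+\omega tZ}{2+\operatorname{Re}\zeta_e(x')},$$
where $Z$ generates $\varphi$.

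We seek $V'=V/(1+Vg)$, where $g$ drops by $f_e$ across the *cut* $B\times\{0\}$. We use three local models for $g$.

- Off the cut, $g_0=0$.
- Over the interior of $B$,
$$g_1=\int_{\mp\infty}^t\lambda\,dt-\int_0^t\frac{dt}{u(r^2+t^2)},$$
with lower limit $-\infty$ for $t<0$ and $+\infty$ for $t>0$. Then $V/(1+Vg_1)=\lambda^{-1}\partial_t$.
- Near $\partial B\times\{0\}$, $g_2=-f_e\arg(r+it)/2\pi$. Then $1+Vg_2=1-uf_er/2\pi$ is analytic, and it is positive on a thin neighbourhood.

The functions $g_1,g_2$ have the same jump, so all differences $g_i-g_j$ extend analytically over the overlaps. Since $H^1(M',\mathcal O)=0$, there is a function $g$, analytic off the cuts, with every $g-g_i$ analytic on its chart.

To obtain positivity, compare $g$ with
$$\tilde g=\chi(t)\big(\chi_1(x)g_1+\chi_2(x)g_2\big).$$
Here $\chi_1,\chi_2\ge0$ are subordinate to the two charts, their sum is at most $1$ and equals $1$ near $B$, and $\chi_1=1$ near $H_e$. The cutoff $\chi$ equals $1$ near $0$, is monotone on each side of $0$, and has very small support.

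On the relevant supports $tg_i\le0$, so the terms of $V\tilde g$ containing $\chi'$ are nonnegative. Hence $1+V\tilde g$ is at least a convex combination of $1$, $1+Vg_1$ and $1+Vg_2$, and is positive. So $\tilde V=V/(1+V\tilde g)$ is a smooth field on $M'$.

The difference $h=g-\tilde g$ is smooth on $M'$. Adding a global analytic function to $g$, we make $h$ so $C^1$-small that $1+\tilde Vh>0$. Then $V'=\tilde V/(1+\tilde Vh)$ is well defined, and it is analytic by the local models.

Along orbits, the new time element is the old one plus $dg$. So the return time increases by the sum of the drops $f_e$, plus $g\circ P-g$, where $P$ is the return map of a transversal away from the cuts. The last term has zero $k$-jet. ∎

### 6.2. Cancelling jets

Let $J$ be the space of polynomials in $\xi\in\mathbb R^d$ of degree at most $k$ without constant term. For $p\in H_e$ and $a>0$, put
$$\phi_p(a)=a^{-1}\big(2\pi+\operatorname{Re}(\kappa\zeta_e(p)a^{i\omega})\big).$$
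Let $\Theta(p,a)\in\mathbb R\oplus J$ be the $k$-jet at $0$ of $\xi\mapsto\phi_p(a+ds_e(p)\xi)$.

**Lemma 6.** There are distinct $p_1,\dots,p_m\in H_e$ such that $(a_i)\mapsto\sum_i\Theta(p_i,a_i)$ is a submersion at some point where its value lies in $\mathbb R\oplus0$.

*Proof.* Let $\ell$ be a nonzero functional on $\mathbb R\oplus J$, and $j$ the highest degree on which it is nonzero. Since $H_e$ is compact, every line of covectors contains some $ds_e(p)$. The $j$-th powers of linear forms span the homogeneous polynomials of degree $j$. So $c=\ell(ds_e(p)^j)\ne0$ for some $p$. As $a\to0$,
$$a^{j+1}\ell\Theta(p,a)=(-1)^jc\Big(2\pi+\operatorname{Re}\Big[\kappa\zeta_e(p)a^{i\omega}\prod_{l=1}^j\Big(1-\frac{i\omega}l\Big)\Big]\Big)+o(1).$$

This is not identically zero, whereas $\Theta\to0$ as $a\to\infty$. Hence the vectors $\partial_a\Theta$ span $\mathbb R\oplus J$. If $j\ge1$, the expression takes both signs, by (2). Hence the $J$-components of the vectors $\Theta$ lie in no closed half-space through $0$.

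We can therefore choose finitely many $(p_i,a_i)$ whose vectors $\partial_a\Theta$ span, and whose $J$-components satisfy a linear relation with all coefficients positive. Make the coefficients rational, correcting the $a_i$ by the implicit function theorem. Clear denominators and repeat points according to multiplicity. Finally separate the $p_i$, correcting the $a_i$ again. ∎

*Proof of Theorem A for closed $M$.* The slabs can be treated independently. In one slab, let $U^{(k)}$ run through a countable base, each member occurring infinitely often.

Starting with $e=\mathrm{id}$, we make successive arbitrarily small polynomial changes to $e$. Step $k$ selects a $k$-flat orbit $\gamma_k$ through $U^{(k)}$ that avoids $H_e$ and whose return time, modified as in Lemma 5, has a constant integer $k$-jet. All later changes preserve the $k$-jets of $e$ at the finitely many points where $\gamma_k$ crosses $B$.

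At step $k$, take $p_1,\dots,p_m$ from Lemma 6. They differ from the earlier crossing points, which lie off $H_e$. Proposition 1 gives a $k$-flat orbit $\gamma_k$ through $U^{(k)}$ with crossings $q_i$ as close to $p_i$ as we wish. The holonomies from $q_1$ to the $q_i$ have derivative $\mathrm{Id}$.

Change $e$ so that its value at $q_i$ is its old value at $p_i$. This is polynomial interpolation of bounded degree, so the change tends to zero as $q_i\to p_i$. A further arbitrarily small change moves $H_e$ off the other crossings of $\gamma_k$. Now $q_i\in H_e$, and the conclusion of Lemma 6, which is stable under perturbation, holds for the $q_i$.

Choose polynomial maps $P_i$ with $ds_{e(q_i)}(P_i(q_i))=1$. Require them to vanish at the other $q_j$, and to the required orders at the earlier crossing points. Put
$$e_{\delta,a}=e+\delta\sum_ia_iP_i,\qquad\delta=\exp(-2\pi N/\omega),\quad N\in\mathbb N .$$
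Let $\tau_{\delta,a}(\xi)$ be the old return time plus the delays $f_{e_{\delta,a}}$, in coordinates centred at $q_1$.

The old return time and the delays at crossings other than the $q_i$ stay bounded, with all derivatives, as $\delta\to0$. Since $\delta^{i\omega}=1$, we get
$$\delta\,\tau_{\delta,a}(\delta\xi)\longrightarrow\sum_i\phi_{q_i}\big(a_i+ds_e(q_i)\xi\big),$$
smoothly in $(a,\xi)$ near the point given by Lemma 6 and $\xi=0$.

By the submersion property, for all large $N$ the $k$-jets of the left side cover a fixed neighbourhood of a point of $\mathbb R\oplus0$ as $a$ varies. For large $N$, this neighbourhood contains $(\delta T,0)$ for some integer $T$. For the corresponding $a$,
$$\tau_{\delta,a}(\xi)=T+O(|\xi|^{k+1}).$$
The new hypersurface misses $\gamma_k$ because all $a_i>0$. This completes step $k$.

Make the changes summably small on an exhaustion of $\mathbb C^d$. The limit $e$ is entire, is close to the identity on $\{|x|\le1.7\}$, and retains all the prescribed jets. Apply Lemma 5 once, with these limit maps. Every $\gamma_k$ becomes $k$-periodic. By §5.3, the orbits $\gamma_l$ with $l\ge k$, taken over all slabs, are dense for each $k$. Finally, transport $V'$ to $M$ by an analytic diffeomorphism. ∎

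## 7. Noncompact manifolds

Let $A=\operatorname{diag}(1,-1,\dots,-1)$. A *weak saddle of order $k\ge1$* is a $k$-periodic orbit whose return map, in some transversal coordinates, is
$$P(z)=z+|z|^{2k}Az+O(|z|^{2k+2}).$$
Put $q(z)=\langle Az,z\rangle$ and $\rho=\max(|z|,|z'|)$. We have
$$\big\langle z-z',\,|z|^{2k}z-|z'|^{2k}z'\big\rangle\ge\tfrac12\rho^{2k}|z-z'|^2 ,$$
and the remaining terms in $q(Pz-Pz')-q(z-z')$ are $O(\rho^{2k+1}|z-z'|^2)$. Hence
$$q(Pz-Pz')>q(z-z')$$
for distinct $z,z'$ in a small closed ball.

Taking $z'=0$ shows that a half-orbit staying in the ball converges to $0$, and that $0$ is the only full orbit there. Two distinct forward-trapped points satisfy $q(z-z')<0$, and two backward-trapped points satisfy $q(z-z')>0$. So both trapped sets are nowhere dense. The ball can be kept fixed under $C^{2k+2}$-small perturbations that preserve the $(2k+1)$-jet.

Write $\operatorname{Inv}K$ for the union of the full orbits in $K$. Call a compact set *full* if its complement has no relatively compact component.

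**Lemma 7.** Let $L$ be full. Let $W$ be a nonvanishing smooth field near $L$ for which $\operatorname{Inv}L$ is a finite union of weak saddles. For every compact $K^+$ there is a smooth field, equal to $W$ near $L$, with no zero in $K^+$ and with $\operatorname{Inv}K^+\subset\operatorname{Inv}L$.

*Proof.* Take a compact $K^*$ with $L\cup K^+$ in its interior. Extend $W$ with isolated zeros. Push the zeros out of $K^*$ along paths in $M\setminus L$, which is possible because $L$ is full. Weak saddles are isolated invariant sets, so $L$ has a compact neighbourhood $O$ with $\operatorname{Inv}O=\operatorname{Inv}L$.

Cover $K^*\setminus\operatorname{int}O$ by finitely many small flow boxes missing $L$. As in [W], there are finitely many disjoint closed transversal discs, missing $L$, that meet every orbit segment crossing a box. To find them, treat the boxes in turn. Each vertical segment meets the earlier discs in a finite set, so a small horizontal disc through it misses them for an interval of heights. Choose finitely many such discs, at distinct heights.

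Shrink the discs that meet $K^+$, and push them just outside $K^+$ along paths in $\operatorname{int}K^*\setminus L$ avoiding the other discs. This gives a diffeomorphism $h$, equal to the identity near $L$, with $h(K^+)\subset K^*$ disjoint from all the discs. Every full orbit in $h(K^+)$ therefore lies in $O$. Take $h^*W$. ∎

*Proof of Theorem A for noncompact $M$.* Embed $M$ as a closed analytic submanifold of $\mathbb R^N$ missing $0$. We construct full compact smooth domains $K_j\supset M\cap\{|x|\le3j\}$, increasing with $j$. We also construct fields $V_j$, the tangential projections of real entire maps $E_j$, such that:

1. $0<|V_j|<1$ on $K_j$;
2. $\operatorname{Inv}K_j$ is a finite union of weak saddles in $\operatorname{int}K_j$;
3. for any two components of $M\setminus K_j$, some orbit goes from the first to the second.

Start with a small ball $K_0$ in a flow box. Suppose $V_j,K_j$ are given, together with a nonempty open set $U\subset K_j$. We add a weak saddle of order $j+1$ through $U$.

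A *crossing* is an orbit segment in $K_j$ that meets $\partial K_j$ exactly at its two endpoints, and transversally. Crossings come in open families. They fill a dense subset of $K_j$: the trapped points form a meagre set by 2, and so do the orbits tangent to $\partial K_j$, by Sard's theorem. By 3, any complementary component can be reached from any other by a chain of crossings.

Join distinct crossings by arcs outside $K_j$ to form an embedded closed curve $\gamma$ through $U$. The arcs can be disjoint because $n\ge3$. If $\gamma$ reverses orientation, replace it by a curve that follows it twice, using nearby crossings.

Extend $V_j$ from a neighbourhood of $K_j$ to a smooth field $W$ having $\gamma$ as an orbit, with speed less than $1$. In a flow box on an outside arc, we can compose the return map with any orientation-preserving germ fixing $0$. By slowing down, we can also add any positive germ to the return time. So we can make $\gamma$ a weak saddle of order $j+1$, with its transversal based at a point of $U$.

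Choose $K_{j+1}$ with $K_j\cup\gamma$ in its interior. For each ordered pair of components of its complement, draw an arc from the first to the second, using fresh crossings. Keep all the curves disjoint, and extend $W$ along them.

The union $L$ of $K_j$ and these curves is full, since curves do not disconnect a manifold of dimension at least $3$. Also $\operatorname{Inv}L=\operatorname{Inv}K_j\cup\gamma$. Lemma 7, followed by slowing down away from $L$, gives a smooth field $W$ satisfying 1–3 on $K_{j+1}$ and equal to $V_j$ near $K_j$.

It remains to make $W$ analytic. Cut off $W-V_j$ far away, and extend it to a compactly supported smooth map on $\mathbb R^N$ vanishing on $\{|y|\le3j\}$. As in [Wh], its convolutions with narrow Gaussians are entire and converge to it in every $C^r$ norm. They converge to zero on the complex ball $\{|z|\le j\}$, because $\operatorname{Re}\sum_i(z_i-y_i)^2$ has a positive lower bound for $z$ in that ball and $y$ in the support.

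Each weak saddle imposes finitely many conditions on the jets of its return map and return time at a fixed point of a fixed transversal. Perturbations in disjoint flow boxes vary all these jets independently, including the constant terms. Polynomials are $C^r$-dense on compact sets, so the same is true for some finite-dimensional space of projected polynomial fields. The implicit function theorem therefore restores all the conditions by a small polynomial correction.

This gives $E_{j+1}$, arbitrarily close to $E_j$ on $\{|z|\le j\}$, with $V_{j+1}$ arbitrarily $C^r$-close to $W$ near $L\cup K_{j+1}$. Conditions 1 and 3 are open. Condition 2 persists by upper semicontinuity of $\operatorname{Inv}$ and the uniform isolation of weak saddles.

Choose the sets $U$ so that each member of a countable base of relatively compact open sets occurs infinitely often. Take the errors summably small, and small enough that the earlier weak saddles persist in the limit with their prescribed jets, as does nonvanishing on each $K_j$. The $E_j$ converge to an entire map. The limit field is analytic and nowhere zero. It is bounded, hence complete, and its $k$-periodic orbits are dense for every $k$. ∎

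## 8. Proof of Theorem B

We use the following observation twice. For a finite-dimensional space of analytic functions or vector fields on a connected open set, the $k$-jet map at a given point is injective for large $k$. It then stays injective at nearby points.

Apply this to the Lie algebra of the acting group $G$. If $g$ is the identity to order $k+1$ at one of these nearby points, then $\operatorname{Ad}g=1$, so $g$ is central. By Fact 5, it now suffices to treat connected abelian $G$. We must find $k$ and a nonempty open set $U$ on which no $g\neq1$ has the $k$-jet of the identity.

If $G$ has an open orbit, an element fixing one of its points fixes the whole orbit. It is then trivial by analyticity.

Otherwise we may assume that $G$ is nontrivial, $M$ is a surface, and all orbits have dimension at most $1$. Fix a nonzero field $X_0$ in the Lie algebra, with flow $\varphi$. On $\{X_0\ne0\}$, each field in the Lie algebra is $X=f_XX_0$ with $X_0f_X=0$. Hence
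$$\exp(X)\,y=\varphi_{f_X(y)}(y).$$

There is a connected open set $U\subset\{X_0\ne0\}$ of one of two kinds. Either it has no periodic points of $\varphi$, and we put $T=0$; or all its points are periodic, with analytic least period $T$. To see this, suppose periodic points are dense near some periodic point. The square of its return map must be the identity. Otherwise that analytic increasing germ would have an isolated fixed point, and nearby orbits would spiral towards the closed orbit in one time direction. So nearby orbits are closed, with analytic least period on a smaller open set.

Apply the observation to the span of $T$ and the $f_X$, shrinking $U$. Suppose $\exp X$ is the identity to order $k$ at $x\in U$. Then $f_X(x)=mT(x)$ for some integer $m$, and $\exp(X)\,y=\varphi_{f_X(y)-mT(y)}(y)$ on $U$. In a flow box, this shows that $f_X-mT$ has zero $k$-jet at $x$. Hence it vanishes identically. So $\exp X$ is the identity on $U$, and therefore $\exp X=1$. Every element of $G$ is an exponential, which completes the proof. ∎

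## References

[A1] S. Adams, *Real analytic counterexample to the freeness conjecture*, arXiv:1509.01607.

[A2] S. Adams, *Freeness in higher order frame bundles*, arXiv:1509.01609.

[A3] S. Adams, *Discrete free Abelian central stabilizers in a higher order frame bundle*, arXiv:1602.08460.

[AO] S. Adams and P. J. Olver, *Prolonged analytic connected group actions are generically free*, Transform. Groups 23 (2018), 893–913.

[B] G. V. Belyi, *On Galois extensions of a maximal cyclotomic field*, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).

[C] H. Cartan, *Variétés analytiques réelles et variétés analytiques complexes*, Bull. Soc. Math. France 85 (1957).

[G] H. Grauert, *On Levi's problem and the imbedding of real-analytic manifolds*, Ann. of Math. 68 (1958).

[H] G. Hochschild, *The Structure of Lie Groups*, Holden-Day, 1965.

[M] C. Moore, *Generalized shifts: unpredictability and undecidability in dynamical systems*, Nonlinearity 4 (1991).

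[N] J. Nash, *Real algebraic manifolds*, Ann. of Math. 56 (1952).

[W] F. W. Wilson, *On the minimal sets of non-singular vector fields*, Ann. of Math. 84 (1966).

[Wh] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934).
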